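# Weak scalar curvature lower bounds along Ricci flow from unbounded metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a metric on a closed $n$-manifold, $n\ge3$, such that $g$ and $g^{-1}$ lie in $W^{1,n}$. No pointwise upper or lower bound on $g$ is assumed. We show that $g$ has distributional scalar curvature at least $a$ if and only if a Ricci flow constructed from $g$ has scalar curvature at least $a$. The equivalence also holds locally, for continuous lower bounds. The exponent $n$ is optimal in every dimension: for $p<n$ there may be no flow with scalar curvature bounded below. As an application, we obtain Ricci flat rigidity for unbounded metrics.

## 1. Introduction

Lower bounds on scalar curvature keep their meaning well below $C^2$ regularity. Gromov [Gr] showed that they pass to smooth $C^0$ limits. Bamler [Ba] reproved this by Ricci flow, and Burkhardt-Guim [Bu] used the flow of Simon [Si] to define such bounds for continuous metrics. For Sobolev metrics there is a direct definition by integration by parts, due to LeFloch–Mardare [LM] and Lee–LeFloch [LL]. A basic question is whether Ricci flow turns this distributional inequality into a pointwise one.

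After work on metrics with small singular sets [MS, ST], Jiang, Sheng and Zhang [JSZ] answered this question for $W^{1,p}$ metrics with $p>n$. Lee and Liu [LeL] treated a Morrey condition. Litzinger and Simon [LS] reached $p>2$ for metrics uniformly close to a smooth one. Lee, Litzinger and Simon [LLS] reached $L^\infty\cap W^{1,n}$, using the flow of Chu–Lee [CL] and Lamm–Simon [LaS]. In the other direction, the examples of Cecchini, Frenck and Zeidler [CFZ] show that the statement fails for $p<n$ when $n\ge8$.

All these positive results assume that $g$ is uniformly equivalent to a smooth metric. For $p>n$ this costs nothing, because the hypothesis of [JSZ] says exactly that $g,g^{-1}\in W^{1,p}$. For $p=n$ it is an extra assumption. We remove it, and we determine the exact range of $p$ in every dimension $n\geq 3$.

Let $M^n$ be closed and connected, with a smooth background metric $h$ and Levi-Civita connection $\tilde\nabla$. A *metric* is a measurable symmetric 2-tensor that is positive definite almost everywhere. An *$h$-flow* is a solution of the Ricci–DeTurck equation with background $h$. It is a Ricci flow up to diffeomorphisms.

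**Theorem 1.1.** *Let $n\ge3$, and let $g$ be a metric with $g,g^{-1}\in W^{1,n}(M)$. There is a smooth $h$-flow $g(t)$, $t\in(0,T]$, with the following properties.*

1. *As $t\to0$, $g(t)^{\pm1}\to g^{\pm1}$ in $W^{1,s}$ for every $s<n$. The convergence is locally smooth on any open set where $g$ is a smooth Riemannian metric.*
2. *For $a\in\mathbb R$, $R_g\ge a$ in the distributional sense if and only if $R_{g(t)}\ge a$ for all $t\in(0,T]$.*
3. *For $U\subset M$ open and $\kappa\in C^0(U)$, $R_g\ge\kappa$ on $U$ in the distributional sense if and only if $\liminf_{t\to0}\min_E(R_{g(t)}-\kappa)\ge0$ for every compact $E\subset U$.*

*Moreover, $t\sup_M|\mathrm{Rm}(g(t))|\to0$ as $t\to0$.*

It is enough that $\tilde\nabla g$ and $\tilde\nabla g^{-1}$ lie in a Lorentz space $L^{n,q}$ with $q<\infty$. The theorem fails at $q=\infty$, and so for every $p<n$.

**Theorem 1.2.** *For every $n\ge3$ there is a metric $g$ on $S^n$, smooth off one point $o$ and uniformly equivalent to the round metric, such that:*

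1. *$\tilde\nabla g\in L^{n,\infty}$, and $R_g\ge a>0$ in the distributional sense.*
2. *No smooth Ricci flow $\bar g(t)$, $t\in(0,T]$, on $S^n$ with scalar curvature bounded below admits times $t_i\to0$ and diffeomorphisms $\Psi_i$ with $\Psi_i^*\bar g(t_i)\to g$ in $C^\infty_{\rm loc}(S^n\setminus\{o\})$.*

Theorem 1.1 follows from a more general statement. For positive definite matrices $A,B$, let $\lambda_i$ be the eigenvalues of $A^{-1}B$, and put $d(A,B)=(\sum\log^2\lambda_i)^{1/2}$. Fix finitely many charts, each defined near a closed Euclidean ball $\bar B_{3r_0}$. We require that $\frac12\le(h_{ij})\le2$ in each chart and that the balls $B_{r_0}$ cover $M$. A *box* is a rectangular parallelepiped in one of the balls $B_{3r_0}$, with any orientation and any side lengths. Put
$$\operatorname{osc}_Qg=\frac1{|Q|^2}\int_Q\int_Q d(g(x),g(y))\,dx\,dy,\qquad \Omega(g)=\lim_{r\to0}\ \sup_{\operatorname{diam}Q\le r}\operatorname{osc}_Qg .$$

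**Theorem 1.3.** *For $n\ge2$ and $2<s<p<\infty$ there is $\epsilon(n,p,s)>0$ with the following property. If $g\in W^{1,p}(M)$ is a metric with $\Omega(g)<\epsilon$, then there is a smooth $h$-flow satisfying (1) of Theorem 1.1 for this $s$, and satisfying (2) and (3).*

**Corollary 1.4.** *Let $g$ be as in Theorem 1.1 or 1.3, with $R_g\ge0$. Then either $M$ carries a smooth metric of positive scalar curvature, or $g=\Theta^*\bar g$ almost everywhere, where $\bar g$ is smooth and Ricci flat and $\Theta\in W^{2,2}$ is a homeomorphism.*

**Corollary 1.5.** *Let $M'$ be any manifold of dimension $n\ge3$, let $g,g^{-1}\in W^{1,n}_{\rm loc}(M')$, and let $\kappa$ be continuous. Then $R_g\ge\kappa$ if and only if every open $U\Subset M'$ carries smooth metrics $g_j$ with $R_{g_j}\ge\kappa-1/j$ and $g_j^{\pm1}\to g^{\pm1}$ in $W^{1,s}(U)$ for all $s<n$.*

**Remark 1.6.** Theorem 1.3 contains the scalar curvature theorem of [LS]. On closed manifolds, Theorem 1.1 contains the preservation theorem of [LLS]. For bounded metrics, [LLS] also obtains convergence in $W^{1,n}$ and treats noncompact backgrounds of bounded geometry. We do not extend those two points.

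**Remark 1.7.** Near $x=0$, the unbounded metric $(\log\log\frac1{|x|})^{4/(n-2)}|dx|^2$ has positive scalar curvature and satisfies the hypothesis of Theorem 1.1.

Theorem 1.3 also allows distances to degenerate. On $\mathbb R^3\times S^1$ near $\{x=0\}$, take $\ell^4|dx|^2+\ell^{-2}dz^2$ with $\ell=\log\frac1{|x|}$. This metric has $R=6|x|^{-2}\ell^{-5}$, lies in $W^{1,p}$ for $p<3$, and has $\Omega=0$. Its central circle has length zero, as in the examples of Lee, Naber and Neumayer [LNN].

The flow is not uniformly parabolic in our setting, so the estimates of the papers above do not apply. We control it by one function, the solution $w$ of the heat equation with source $|\tilde\nabla g|_g^2$. The role of $\sup w$ is modelled on the Carleson norm of Koch–Lamm [KL] and on the small BMO theory of quadratic backward SDEs [Te, HR]. The weights built from $w$ are a form of Khas'minskii's lemma [Kh], and they replace the weight $1+L|g-h|^2$ of [LS]. Small logarithmic oscillation appears for degenerate elliptic equations in [BDGP]. Testing the scalar curvature against a conjugate heat solution is the idea of [JSZ]. We bound the gradient of that solution by Perelman's $\mathcal F$-functional [Pe].

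**Organization.** Section 2 approximates unbounded metrics by smooth ones. Section 3 gives pointwise estimates for the flow. Section 4 studies the conjugate heat equation and obtains a uniform existence time. Section 5 proves Theorems 1.1 and 1.3 and the corollaries. Section 6 proves Theorem 1.2, and Section 7 lists some questions.

## 2. Approximation of unbounded metrics

The constants $C,c>0$ depend only on $n$. A constant $C'$ may depend on the other fixed data, but not on time, on a base point, or on the mollification parameter. Lebesgue and Sobolev norms refer to $h$. Let $\Lambda(g)$ be the least function with $\Lambda^{-1}h\le g\le\Lambda h$. For a matrix $A$, define $\Lambda(A)$ in the same way relative to the identity.

Put $J=d\mu_g/d\mu_h$ and $\Gamma^k_{ij}=\frac12g^{kl}(\tilde\nabla_ig_{jl}+\tilde\nabla_jg_{il}-\tilde\nabla_lg_{ij})$. After the product rule is applied, the definition in [LL] reads
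$$\langle R_g,\varphi\rangle=\int_M(-X_g^k\tilde\nabla_k\varphi+Y_g\varphi)\,d\mu_h,$$
$$X_g^k=J(g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ji}),\qquad Y_g=J\big(\operatorname{tr}_g\widetilde{\rm Ric}+g^{ij}(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl})\big).$$
For smooth $g$ this equals $\int R_g\varphi\,d\mu_g$. We have
$$|X_g|_g\le CJ|\tilde\nabla g|_g,\qquad |Y_g|\le C'J(|\tilde\nabla g|_g^2+\Lambda).\tag{2.1}$$
So the distribution is defined when $g\in W^{1,p}$ with $p>2$ and $\Lambda\in L^m$ with $m$ large. The inequality $R_g\ge\kappa$ on $U$ means that $\langle R_g-\kappa,\varphi\rangle:=\langle R_g,\varphi\rangle-\int\kappa\varphi\,d\mu_g\ge0$ for all nonnegative $\varphi\in C_c^\infty(U)$.

The function $d$ is the Riemannian distance of the norm $|A^{-1/2}\dot AA^{-1/2}|$. We also use
$$D(A,B)=\operatorname{tr}_AB+\operatorname{tr}_BA-2n=\sum(\lambda_i+\lambda_i^{-1}-2).$$
Both $d$ and $D$ are invariant under a simultaneous change of basis, and $D$ is convex in each argument. Also
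$$d^2\le D\le Cd^2e^d,\qquad D(B,A')\le C\big(D(B,A)+d(A,A')^2\big)\ \text{ if }d(A,A')\le1.\tag{2.2}$$
For the last inequality, consider $d(A,B)\le1$ and $d(A,B)>1$ separately.

**Lemma 2.1.** *Suppose $\operatorname{osc}_{Q'}g\le\epsilon\le c$ for every box $Q'\subset Q$. Then $\Lambda(g)\in L^m(Q)$ for $m\le c/\epsilon$, and there is a matrix $A_Q$ with*
$$\operatorname{avg}_Qd(g,A_Q)\le\epsilon,\qquad \operatorname{avg}_QD(g,A_Q)\le C\epsilon^2,\qquad \Lambda(A_Q)\le C\operatorname{avg}_Q\Lambda(g).$$

*Proof.* The first inequality holds with $A_Q=g(y)$ for a suitable $y\in Q$. The function $v=d(g,A_Q)$ has mean oscillation at most $\epsilon$ on every sub-box. Map $Q$ affinely to a cube. The John–Nirenberg inequality [JN] gives $|\{v>\lambda\}|\le Ce^{-2c\lambda/\epsilon}|Q|$. This proves the integrability of $\Lambda$ and, by (2.2), the second inequality. The third holds because $v\le1$ on at least half of $Q$. ∎

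Define
$$g_\delta(x)=\int_Mk_\delta(x,y)\,\Pi_{xy}g(y)\,d\mu_h(y).$$
Here $\Pi_{xy}$ is $h$-parallel transport from $y$ to $x$. The kernel $k_\delta$ is a smooth bump function of $d_h(x,y)/\delta$, supported where $d_h<\delta$, with integral one in $y$. As usual, $g_\delta\to g$ in $W^{1,p}$ if $g\in W^{1,p}$ and $p<\infty$, and locally smoothly where $g$ is smooth. Since $\Lambda$ is convex, $\|\Lambda(g_\delta)\|_{L^m}\le C\|\Lambda(g)\|_{L^m}$.

**Lemma 2.2.** *If $\Omega(g)<\epsilon\le c$, there is $r>0$ such that, for all small $\delta$, $\operatorname{osc}_Qg_\delta\le C\epsilon$ for every box $Q\subset B_{2r_0}$ of diameter at most $r$.*

*Proof.* Let $Q$ have sides $a_i$, and let $Q'$ be the concentric box with sides $a_i+4\delta$. For small $r$ and $\delta$, Lemma 2.1 applies to $Q'$. Put $A=A_{Q'}$. Since $\Lambda(g)\in L^{2n}$ and $|Q'|\ge\delta^n$, we have $\Lambda(A)\le C'\delta^{-1/2}$.

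In the chart, parallel transport is given by a matrix $I+O(\delta)$. It therefore moves $A$ a $d$-distance at most $C'\delta\Lambda(A)\le\epsilon$. Convexity, invariance and (2.2) give, for $x\in Q$,
$$D(g_\delta(x),A)\le C\epsilon^2+C\delta^{-n}\int_{B_{2\delta}(x)}D(g(y),A)\,dy .$$
Next, $|Q\cap B_{2\delta}(y)|\le\prod\min(a_i,4\delta)\le(8\delta)^n|Q|/|Q'|$. Averaging over $x$ gives
$$\operatorname{avg}_QD(g_\delta,A)\le C\epsilon^2+C\operatorname{avg}_{Q'}D(g,A)\le C\epsilon^2 .$$
The claim follows from $d^2\le D$. ∎

The next lemma is a version of Adams' trace inequality [Ad]. Its constant does not depend on the shape of the box.

**Lemma 2.3.** *If $g,g^{-1}\in W^{1,1}$ have derivatives in $L^n$, or in $L^{n,q}$ with $q<\infty$, then $\Omega(g)=0$.*

*Proof.* In a chart put
$$e^2=\sum_a|g^{-1/2}(\partial_ag)g^{-1/2}|^2=-\sum_a\operatorname{tr}(\partial_ag\,\partial_ag^{-1})\le|\partial g|\,|\partial g^{-1}|.$$
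On almost every coordinate line, $g$ and $g^{-1}$ are absolutely continuous. Hence for each matrix $A$ the function $d(g,A)$ is Sobolev, with $|\partial\, d(g,A)|\le e$.

Let $Q$ have diameter $\ell$, and let $B\supset Q$ be a ball of radius $\ell$. Apply the potential estimate [GT, Lemma 7.16] to $d(g,A)$ for a countable dense set of $A$, and let $A\to g(x)$. For almost every $x\in B$ this gives
$$\operatorname{avg}_{z\in B}d(g(x),g(z))\le C\int_B|x-z|^{1-n}e(z)\,dz .$$

Let $\lambda$ be normalized Lebesgue measure on $Q$. One side of $Q$ has length at least $\ell/\sqrt n$, so $\lambda(B_\rho(z))\le C\rho/\ell$. Also $\int\lambda(B_\rho(z))\,dz=C\rho^n$. Put $\sigma=n-\frac12$. Summing over $\rho=2^{1-k}\ell$, $k\ge0$, and using Hölder's inequality,
$$\operatorname{osc}_Qg\le C\sum_\rho\rho^{1-n}\int_Be(z)\lambda(B_\rho(z))\,dz\le C\|e\|_{L^\sigma(B)}\sum_\rho\rho^{1-\frac{n-1}\sigma}\ell^{-\frac1\sigma}.$$
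The series converges because $\sigma>n-1$. So
$$\operatorname{osc}_Qg\le C\ell^{1-n/\sigma}\|e\|_{L^\sigma(B)}\le C\|e\|_{L^{n,\infty}(B)},$$
which tends to zero uniformly as $\ell\to0$. ∎

The bound $\lambda(B_\rho)\le C\rho/\ell$ also holds for any projection of $\lambda$, with $\ell$ the diameter of the projected box. Applied in the variable $x$, this gives $\Omega=0$ for the second example of Remark 1.7 in product charts.

**Lemma 2.4.** *Let $2<s<s_1$ and $m\ge m(n,s,s_1)$. Suppose $g_j\to g$ and $\tilde\nabla g_j\to\tilde\nabla g$ in measure. Suppose also that $|\tilde\nabla g_j|_{g_j}$ is bounded in $L^{s_1}$ and $\Lambda(g_j)$ is bounded in $L^m$. Then $g_j^{\pm1}\to g^{\pm1}$ in $W^{1,s}$, $X_{g_j}\to X_g$ in $L^s$, and $Y_{g_j}\to Y_g$ and $J_j\to J$ in $L^{s/2}$.*

*Proof.* All these quantities converge in measure. By (2.1) and Hölder's inequality, each is bounded in a space with a larger exponent than the one claimed. Apply Vitali's theorem. ∎

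## 3. Estimates on Ricci flow

The $h$-flow is $\partial_tg=-2\mathrm{Ric}+\mathcal L_Wg$, where $W^k=g^{ij}\Gamma^k_{ij}$. If $\partial_t\Psi_t=-W\circ\Psi_t$, then $\Psi_t^*g(t)$ is a Ricci flow. Its heat operator corresponds to
$$\Box=\partial_t-L,\qquad L=g^{ab}\tilde\nabla_a\tilde\nabla_b=\Delta_g+W .$$
In particular,
$$\Box R=2|\mathrm{Ric}|^2,\qquad\text{and}\qquad\Box|\nabla v|^2\le0\ \text{ whenever }\Box v=0.\tag{3.1}$$
Let $P_{t',t}$ denote the solution operator of $\Box v=0$ from time $t'$ to time $t$.

*From now on, pointwise norms without a subscript refer to $g(t)$ in every index.* For a flow with smooth initial metric, define
$$f=|\tilde\nabla g|^2,\qquad F=f+t^{-1/2},\qquad \Box w=F,\quad w(\cdot,0)=0 .$$
Then $w-2\sqrt t$ is smooth and nonnegative. Put $\theta=1/40$. We call the flow *$\eta$-controlled on $[0,t_0]$* if
$$w\le\eta,\qquad tF\le4\eta,\qquad\Lambda(g(t))\le t^{-\theta}\qquad(0<t\le t_0).$$
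We always take $t_0\le1$ so small that the last bound implies $|\tilde\nabla^k\widetilde{\rm Rm}|\le t^{-1/2}$ for $k\le2$. Here $\widetilde{\rm Rm}$ is the $(1,3)$ curvature tensor of $h$.

**Theorem 3.1.** *For each $\eta\le\eta(n)$ there is $\epsilon(n,\eta)>0$ with the following property. Let $g_0$ be smooth, with $\int\Lambda(g_0)^{80n}d\mu_h\le N$ and with $\operatorname{osc}_Qg_0\le\epsilon$ for all boxes $Q\subset B_{2r_0}$ of diameter at most $r$. Then its $h$-flow exists and is $\eta$-controlled on $[0,T]$, where $T>0$ depends only on $h$, the charts, $\eta$, $r$ and $N$.*

The proof is completed in Section 4. In the rest of this section the flow is $\eta$-controlled on $[0,t_0]$, with $\eta\le\eta(n)$.

By [Sh, Lemma 2.1], $\Box g$ is a sum of $g$-contractions of $\tilde\nabla g\otimes\tilde\nabla g$ and of $\widetilde{\rm Rm}$. So $|\Box g|\le CF$, and every tensor $S$ satisfies
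$$\Box|S|^2\le2\langle S,\Box S\rangle-\tfrac32|\tilde\nabla S|^2+CF|S|^2,\qquad\big|\nabla|S|^2\big|\le C|S|\big(|\tilde\nabla S|+\sqrt f\,|S|\big).\tag{3.2}$$
Write $f_k=|\tilde\nabla^kg|^2$. Differentiating the equation gives $|\Box\tilde\nabla g|\le C(\sqrt{ff_2}+F\sqrt f+t^{-1/2})$. Therefore
$$\Box f\le-f_2+CF(1+f),\qquad|\nabla f|^2\le Cf(f_2+f^2).\tag{3.3}$$

**Lemma 3.2.** *We have $tF\le3w$, $\ |\nabla w|\le9\eta/\sqrt t$, and $|\tilde\nabla^2g|+|\mathrm{Rm}|\le C\sqrt\eta/t$.*

*Proof.* Since $1+f\le F$, we have $\Box(tf)\le f+CtF^2\le2F$. So $tf\le2w$. Together with $w\ge2\sqrt t$, this proves the first bound.

By (3.1), $\Box\big(2(t-t')|\nabla v|^2+v^2\big)\le0$ when $\Box v=0$. Thus $|\nabla P_{t',t}v|\le\sup|v|/\sqrt{2(t-t')}$. The second bound follows from
$$w(t)=P_{t/2,t}\,w(t/2)+\int_{t/2}^tP_{t',t}F(t')\,dt'.$$

For the third bound we use the Bernstein argument of [Sh]. Rescale $g$ and time by $8\eta/t$, keeping $\tilde\nabla$ fixed. The interval $[t/2,t]$ acquires length $4\eta$, and on it $f\le1$ and $|\tilde\nabla^k\widetilde{\rm Rm}|\le1$ for $k\le2$. Differentiating the equation twice gives $|\Box\tilde\nabla^2g|\le C(\sqrt{f_3}+f_2+1)$. Hence
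$$\Box f\le-f_2+C,\qquad\Box f_2\le-f_3+C(1+f_2^{3/2}).$$
For $G=(N_0+f)f_2$, the cross term is at most $N_0f_3+CN_0^{-1}f_2^2+C(1+f_2^{3/2})$ by (3.2). With $N_0=N_0(n)$ large we get $\Box G\le-cG^2+C$. So $G\le C/\eta$ at the final time. Scale back and use $|\mathrm{Rm}|\le C(\sqrt{f_2}+F)$. ∎

Given $K\ge1$ and $\eta\le1/(4K^2)$, put
$$\psi_+=1+2Kw-2K^3w^2,\qquad\psi_-=3-\psi_+ .$$
The derivative of $\psi_+$ with respect to $w$ lies in $[K,2K]$, and its second derivative is $-4K^3$. Hence
$$1\le\psi_\pm\le2,\qquad\pm\Box\psi_\pm\ge KF+K|\nabla\psi_\pm|^2.\tag{3.4}$$
A *reference metric* is a smooth, time-independent metric $b$ with $\Lambda(b)+|\tilde\nabla b|_h+|\tilde\nabla^2b|_h\le t_0^{-2\theta}$.

**Lemma 3.3.** *Let $b$ be a reference metric, $D=D(g(t),b)$, $\Phi=D+2n$ and $k\ge1$. If $K\ge K(n,k)$ and $\eta\le1/(4K^2)$, then*

- (a) $\Box(D\psi_-+w/2)\le Ct^{-1/2}$;
- (b) $\pm\Box(\Phi^k\psi_\pm)\ge0$;
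- (c) $\Box((1+f)\psi_-)\le0$.

*Proof.* At a point, take a $g$-orthonormal basis in which $b=\operatorname{diag}(\lambda_i)$. Converting $h$-norms to $g$-norms gives
$$|\tilde\nabla b^{\pm1}|+\lambda_i^{-1}|\tilde\nabla b|\le Ct^{-8\theta}\le Ct^{-1/4},\qquad|\tilde\nabla^2b^{\pm1}|\le Ct^{-12\theta}\le Ct^{-1/2}.$$
Direct differentiation of $D=b^{ij}g_{ij}+g^{ij}b_{ij}-2n$ gives
$$\tilde\nabla_aD=\sum_i(\lambda_i^{-1}-\lambda_i)(\tilde\nabla_ag_{ii}-\lambda_i^{-1}\tilde\nabla_ab_{ii}),$$
$$\Box D=\sum_i(\lambda_i^{-1}-\lambda_i)(\Box g)_{ii}-2\sum_{a,i,j}\lambda_i(\tilde\nabla_ag_{ij})^2+O(t^{-1/4}\sqrt f+t^{-1/2}).$$
Now $(\lambda_i-\lambda_i^{-1})^2\le D(D+4)$ and $\lambda_i\ge1-\sqrt D$. By Young's inequality,
$$\Box D\le-F+CDF+Ct^{-1/2},\qquad|\Box D|\le C\Phi F,\qquad|\nabla D|^2\le CD\Phi F.\tag{3.5}$$

We now use $\Box(uv)=u\Box v+v\Box u-2\langle\nabla u,\nabla v\rangle$ and (3.4).

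For (a), the cross term is at most $KD|\nabla\psi_-|^2+C\Phi F/K$. For large $K$ this leaves $\Box(D\psi_-)\le-F/2+Ct^{-1/2}$.

For (b), (3.5) gives $|\Box\Phi^k|\le C_kF\Phi^k$ and $|\nabla\Phi^k|\le C_k\sqrt F\,\Phi^k$. Both contributions are absorbed by $\Phi^k(KF+K|\nabla\psi_\pm|^2)$.

For (c), the cross term is at most $K(1+f)|\nabla\psi_-|^2+C(f_2+f^2)/K$ by (3.3). The terms $-f_2$ and $-KF(1+f)$ absorb what remains. ∎

## 4. Conjugate heat equation

We write the conjugate heat equation for densities with respect to $\mu_h$:
$$\partial_tu=-\tilde\nabla_a\tilde\nabla_b(g^{ab}u),\qquad\text{so that}\qquad\frac d{dt}\int u\phi\,d\mu_h=\int u\,\Box\phi\,d\mu_h .\tag{4.1}$$
It is solved backward from smooth, nonnegative, nonzero data at a time $t_1$, and the solution is positive for $t<t_1$. After pullback by $\Psi_t$, the function $\varphi=u/J$ solves the usual conjugate heat equation of the Ricci flow.

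**Proposition 4.1.** *Let the flow be $\eta$-controlled on $[0,t_1]$, and let $u$ be as above.*

1. *If $1<q<\infty$ and $\eta\le\eta(n,q)$, then $\|u(t')\|_{L^q}\le2\|u(t)\|_{L^q}$ for $t'\le t$. By duality, $P_{t',t}$ has norm at most $2$ on $L^{q/(q-1)}$.*
2. *$\int(R-a)u\,d\mu_h$ is nondecreasing in $t$.*
3. *At $t=0$, $\int(R\varphi+|\nabla\varphi|^2/\varphi)\,d\mu_g\le\frac n{2t_1}\int u\,d\mu_h$.*
4. *If $u(t_1)$ is supported in $U''\Subset U'$, then $\int_{M\setminus U'}u(0)\,d\mu_h\le C'_kt_1^k\int u\,d\mu_h$ for every $k$.*

*Proof.* (1) Write $\psi=\psi_+$. Integration by parts gives
$$\frac d{dt}\int u^q\psi\,d\mu_h=\int\Big(u^q\Box\psi-\tilde\nabla_a(g^{ab}u^q)\tilde\nabla_b\psi+q\tilde\nabla_a(g^{ab}u)\tilde\nabla_b(u^{q-1}\psi)\Big)d\mu_h .$$
The integrand is at least $u^q$ times
$$\Box\psi+q(q-1)|\nabla\log u|^2-C_q\big(\sqrt f\,|\nabla\log u|+\sqrt f\,|\nabla\psi|+|\nabla\log u||\nabla\psi|\big).$$
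By (3.4), this is nonnegative when $K\ge K(n,q)$.

(2) This follows from (3.1) and (4.1).

(3) Normalize $\int u\,d\mu_h=1$, and call the integral on the left $\mathcal F(t)$. Perelman's formula [Pe, §1] gives
$$\mathcal F'=2\int|\mathrm{Ric}-\nabla^2\log\varphi|^2\varphi\,d\mu_g\ge\tfrac2n\mathcal F^2 .$$
Since $\mathcal F$ is finite on $[0,t_1)$, we get $\mathcal F(0)\le n/(2t_1)$.

(4) Take cutoffs $\chi_1,\dots,\chi_l$ vanishing on $U''$, with $\chi_1=1$ off $U'$ and $\chi_{i+1}=1$ on $\operatorname{supp}\chi_i$. The functions $y_i=\int u\chi_i\,d\mu_h$ vanish at $t_1$ and satisfy $|y_i'|\le C't^{-\theta}y_{i+1}$. Hence $y_1(0)\le C't_1^{(l-1)(1-\theta)}\int u\,d\mu_h$, and $l$ is arbitrary. ∎

*Proof of Theorem 3.1.* The flow is $\eta$-controlled for a short time. For $t$ away from zero, bounds on $\Lambda$ and $f$ imply bounds on all derivatives ([Sh, Lemma 4.2]; see also [CL, §2]). So the flow continues as long as it is controlled.

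It therefore suffices to show that, if the flow is controlled on $[0,t_0]$ with $t_0\le T$, then all three inequalities are strict at $t_0$. Lemma 3.2 gives $t_0F\le3\eta$. It remains to treat $w$ and $\Lambda$ at an arbitrary point $x_0\in B_{r_0}$.

Put $A_0=g(x_0,t_0)$. Let $Q_\rho$ be the box centred at $x_0$, with edges along eigenvectors of $A_0$, that is a cube of half-side $\rho\sqrt{t_0}$ for the inner product $A_0$. For fixed $\rho$, its diameter tends to zero with $T$.

Fix a cutoff $\zeta$ supported in $B_{2r_0}$ and equal to one on $B_{3r_0/2}$. For a constant matrix $A$, put $\bar A=\zeta A+(1-\zeta)h$. If $\Lambda(A)\le Ct_0^{-\theta}$ and $T$ is small, then $\bar A$ is a reference metric. This applies to $A_0$.

*Step 1: a test density.* At time $t_0$, the coordinate derivative satisfies $|\partial g|\le\sqrt f+C'\Lambda^{3/2}\le t_0^{-1/2}$. Put $\tau=1/(100\sqrt n)$. Integrating along segments from $x_0$ and using Lemma 3.2 gives
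$$d(g(x,t_0),A_0)\le1,\qquad|w(x,t_0)-w(x_0,t_0)|\le\eta/4\qquad(x\in Q_\tau).\tag{4.2}$$
Let $u$ solve (4.1), where $u(t_0)$ is a probability density supported in $Q_\tau$ and bounded by $C/|Q_1|$. Put $\nu=u(0)\mu_h$ and $\Phi=D(g(t),\bar A_0)+2n$. Proposition 4.1(1) gives the first bound below. Lemma 3.3(b), with (4.1) and (4.2), gives the second:
$$\|u(0)\|_{L^2}^2\le C/|Q_1|,\qquad\int u(t)\Phi^2\,d\mu_h\le C\quad(0\le t\le t_0).\tag{4.3}$$

*Step 2: $\nu$ is concentrated on a box.* For $\rho\ge1$, take a standard cutoff $\chi$ supported in $Q_\rho$ and equal to one on $Q_{\rho/2}$. Then
$$|L\chi|\le C\Phi/(\rho^2t_0)+C't^{-\theta}t_0^{-(1+\theta)/2}.$$
The last term comes from the Christoffel symbols of $h$. By (4.1) and (4.3),
$$\nu(M\setminus Q_\rho)\le C\rho^{-2}+C't_0^{1/4}.$$

*Step 3: $g_0$ is almost constant with respect to $\nu$.* Let $A=A_{Q_\rho}$ be given by Lemma 2.1 for $g_0$. Put $G=\{x\in Q_\rho:d(g_0(x),A)\le\sqrt\epsilon\}$. Then $|Q_\rho\setminus G|\le\sqrt\epsilon\,\rho^n|Q_1|$. The first bound in (4.3) gives
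$$\nu(M\setminus G)\le C\rho^{-2}+C\rho^{n/2}\epsilon^{1/4}+C't_0^{1/4}.$$
Given $\sigma\le\frac12$, choose $\rho$, then $\epsilon\le\sigma$, then $T$, so that the right side is at most $\sigma$.

By (4.3), some point of $G$ has $\Phi(\cdot,0)\le C$. Hence $d(A,A_0)\le C$. It follows that $\bar A$ is a reference metric and that $D(g_0,\bar A)\le C\Phi(\cdot,0)$ on $M$. Splitting $M$ into $G$ and its complement and using (4.3) again,
$$\int D(g_0,\bar A)\,d\nu\le C\epsilon+C\sqrt\sigma\le C\sqrt\sigma .$$

*Step 4: the inequalities are strict.* Integrate Lemma 3.3(a), with $b=\bar A$, against $u$. By (4.2),
$$w(x_0,t_0)\le\frac\eta4+\int u(t_0)w(t_0)\,d\mu_h\le\frac\eta4+C\sqrt\sigma+C\sqrt{t_0}.$$
This is at most $\eta/2$ if $\sigma=\sigma(n,\eta)$ and $T$ are small. In particular, $\epsilon$ depends only on $n$ and $\eta$.

Finally, $|Q_\rho|\ge t_0^n$. So Lemma 2.1 and Hölder's inequality give
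$$\Lambda(g(x_0,t_0))\le C\Lambda(A)\le C(Nt_0^{-n})^{1/(80n)}=C't_0^{-\theta/2}.$$
This is less than $t_0^{-\theta}$ when $T$ is small. ∎

## 5. Proof of the main theorems

*Proof of Theorem 1.3.* Fix $s<s_1<p$. Choose $m\geq 80n$ and $q$ large in terms of $n,s,s_1,p$, so that the applications of Hölder's inequality below are valid. Next choose $\eta$ so that Lemma 3.3 and Proposition 4.1(1) hold for the finitely many exponents used. Finally choose $\epsilon$ so that $\Lambda(g)\in L^m$ by Lemma 2.1, and so that Theorem 3.1 applies to $g_\delta$ by Lemma 2.2.

Let $g_j=g_{\delta_j}$ with $\delta_j\to0$. The flows $g_j(t)$ are $\eta$-controlled on a common interval $[0,T]$. A subsequence converges smoothly on $M\times(0,T]$ to an $h$-flow $g(t)$.

Apply Lemma 3.3(b) with $b=h$ and $k=m/2$, and also Lemma 3.3(c). The maximum principle and the bounds on $P_{0,t}$ give
$$\|\Lambda(g_j(t))\|_{L^m}+\big\||\tilde\nabla g_j(t)|\big\|_{L^{s_1}}\le C'\qquad(0\le t\le T).\tag{5.1}$$
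The same bounds hold for $g(t)$.

*Step 1: convergence in $W^{1,s}$.* A fixed $g_\delta$ is a reference metric for small $t_0$. By Lemma 3.3(a),
$$D(g_j(t),g_\delta)\le2P_{0,t}D(g_j,g_\delta)+C\sqrt t .$$
Hence $\limsup_{t\to0}\|D(g(t),g_\delta)\|_{L^2}\le4\|D(g,g_\delta)\|_{L^2}$. The right side tends to zero with $\delta$. Thus $g(t)\to g$ in measure.

Along each smooth flow, (3.3) and integration by parts give $\frac d{dt}\int f\,d\mu_h\le C\int F(1+f)\,d\mu_h$. Put $\beta=\min(\frac{s_1}2-1,\frac12)$. By (5.1) and $tf\le4\eta$, the right side is at most $C't^{\beta-1}$. Integrating and letting $j\to\infty$,
$$\int|\tilde\nabla g(t)|^2_{g(t)}\,d\mu_h\le\int|\tilde\nabla g|_g^2\,d\mu_h+C't^\beta.\tag{5.2}$$

Let $S(t)$ be $\tilde\nabla g(t)$ with $(h^{-1}g(t))^{-1/2}$ applied in each index, so that $|S(t)|_h=|\tilde\nabla g(t)|_{g(t)}$. Define $S(0)$ from $g$ in the same way. By (5.1), $\tilde\nabla g(t)\to\tilde\nabla g$ weakly in $L^2$, while the coefficients converge strongly in $L^2$. So $S(t)\to S(0)$ in distributions, and hence weakly in $L^2$. By (5.2) the convergence is strong.

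Thus $\tilde\nabla g(t)\to\tilde\nabla g$ in measure, and Lemma 2.4 applies. It gives the Sobolev convergence in (1). It also gives $\int R_{g(t)}\varphi\,d\mu_{g(t)}\to\langle R_g,\varphi\rangle$, which proves the "if" parts of (2) and (3).

*Step 2: smooth convergence on the regular set.* Suppose $g$ is a smooth Riemannian metric near $\overline{U'}$. For small $t_0$ and large $j$, choose uniformly bounded reference metrics $b_j$, with uniformly bounded inverses, that equal $g_j$ on $U'$. Put $Z=D(g_j(t),b_j)\psi_-+w/2$. It vanishes on $U'$ at $t=0$.

By Lemma 3.2 and (3.5), $Z\le C't^{-\theta}$ and $|\nabla Z|\le C't^{-\theta-1/2}$. For a cutoff $\chi$ supported in $U'$, Lemma 3.3(a) gives $\Box(\chi Z)\le C't^{-3/4}$. So $\chi Z\le C't^{1/4}$.

On smaller sets we therefore have $\Lambda\le C'$ and $F\le3w/t\le C't^{-3/4}$. With a new cutoff, (3.3) gives $\Box(\chi^2f)\le C't^{-3/4}(1+\chi^2f)$. Hence $f$ is locally bounded up to $t=0$, uniformly in $j$. The local higher derivative estimates ([Sh, Lemma 4.2]; see [CL, §2]) complete the proof of (1).

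*Step 3: preservation of the lower bound.* Suppose $R_g\ge a$ on $U$. Take open sets $U''\Subset U'\Subset U$ and a cutoff $\zeta$ supported in $U$ and equal to one on $U'$. If $U=M$, take $U''=U'=M$ and $\zeta=1$.

Fix $t_1\in(0,T]$ and a smooth nonzero function $0\le u_*\le1$ supported in $U''$. Let $u_j$ solve (4.1) along $g_j(t)$ with $u_j(t_1)=u_*$. Put $\varphi_j=u_j(0)/J_j$ and
$$I_j=\int\frac{|\nabla\varphi_j|^2_{g_j}}{\varphi_j}\,d\mu_{g_j},\qquad E_j(V)=\int_V\big(|\tilde\nabla g_j|_{g_j}^2+\Lambda(g_j)\big)u_j(0)\,d\mu_h .$$
Proposition 4.1(1) bounds $u_j(0)$ in $L^q$. By (5.1), Hölder's inequality and interpolation, there is $\alpha>0$ such that
$$E_j(V)\le C'\Big(\int_Vu_j(0)\,d\mu_h\Big)^{2\alpha}.\tag{5.3}$$
For a fixed smooth $\xi$ supported in $V$, (2.1) and the Cauchy–Schwarz inequality give
$$|\langle R_{g_j}-a,\xi\varphi_j\rangle|\le C'\Big(\sqrt{I_jE_j(V)}+E_j(V)\Big).\tag{5.4}$$
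Take $\xi=1$. Proposition 4.1(3) then yields $I_j\le C'/t_1+C'\sqrt{I_j}$. Therefore $I_j\le C'/t_1$.

Now
$$|\tilde\nabla\varphi_j|_h\le\Big(\frac{\Lambda(g_j)\varphi_j}{J_j}\Big)^{1/2}\Big(\frac{|\nabla\varphi_j|_{g_j}^2J_j}{\varphi_j}\Big)^{1/2}.$$
The second factor is bounded in $L^2$. Since $m$ and $q$ are large, the first factor is bounded in $L^{2s/(s-2)}$, and $\varphi_j$ is bounded in $L^{s/(s-2)}$. So $\tilde\nabla\varphi_j$ is bounded in $L^{s/(s-1)}$.

These exponents are dual to those of Lemma 2.4. Since $\zeta\varphi_j$ is smooth, nonnegative and supported in $U$,
$$\langle R_{g_j}-a,\zeta\varphi_j\rangle=\langle R_g-a,\zeta\varphi_j\rangle+o(1)\ge o(1)\qquad(j\to\infty).$$
Proposition 4.1(2) gives
$$\int(R_{g_j(t_1)}-a)u_*\,d\mu_h\ge\langle R_{g_j}-a,\varphi_j\rangle .$$
Apply (5.3) and (5.4) with $\xi=1-\zeta$, and let $j\to\infty$:
$$\int(R_{g(t_1)}-a)u_*\,d\mu_h\ge-C't_1^{-1/2}\limsup_j\Big(\int_{M\setminus U'}u_j(0)\,d\mu_h\Big)^{\alpha}.\tag{5.5}$$
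If $U=M$, the right side is zero. Since $u_*$ and $t_1$ are arbitrary, this proves (2).

In general, $C'$ is independent of $u_*$ and $t_1$. So (5.5) and Proposition 4.1(4) give
$$\int_{U''}(R_{g(t)}-a)_-\,d\mu_h\le C_k't^k\qquad\text{for every }k.$$
Lemma 3.2 and Shi's estimate [Sh] give $|\nabla R|\le Ct^{-3/2}$, so $|\tilde\nabla R|_h\le Ct^{-2}$.

Suppose that $R_{g(t)}-a=-\lambda<0$ at a point of a fixed compact subset of $U''$, with $t$ small. Then $R_{g(t)}-a\le-\lambda/2$ on an $h$-ball of radius $c\lambda t^2$. This ball lies in $U''$, because $\lambda\le C'/t$. Hence $\lambda^{n+1}t^{2n}\le C_k't^k$, and $\lambda\to0$ uniformly as $t\to0$.

This proves (3) for constant $\kappa$. For continuous $\kappa$, cover $E$ by finitely many open sets on which $\kappa$ has arbitrarily small oscillation. ∎

*Proof of Theorem 1.1.* By Lemma 2.3, $\Omega(g)=0$. So Theorem 1.3 applies with any $p\in(2,n)$. For every smaller $\eta$, Lemma 2.2 and Theorem 3.1 show that the same flows $g_j(t)$ are $\eta$-controlled on a shorter interval, for large $j$. Step 1 therefore applies to the same limit flow for every $s<n$, and Lemma 3.2 gives $t\sup|\mathrm{Rm}|\to0$. ∎

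*Proof of Corollary 1.4.* We have $R_{g(t)}\ge0$. By (3.1) and the strong maximum principle, either $R_{g(T)}>0$ or $\mathrm{Ric}_{g(t)}\equiv0$ for all $t$.

In the second case, normalize $\Psi_T=\mathrm{id}$, and put $\bar g=g(T)$ and $\Theta_t=\Psi_t^{-1}$. Then $g(t)=\Theta_t^*\bar g$, and
$$|\partial_t\Psi_t|_h\le Ct^{-(1+\theta)/2},\qquad|\partial_t\Theta_t|_{\bar g}=|W|\le Ct^{-1/2}.$$
So $\Psi_t$ and $\Theta_t$ converge uniformly, as $t\to0$, to mutually inverse homeomorphisms. Call the second limit $\Theta$.

Regard $\Theta_t$ as a map from $(M,h)$ to $(M,\bar g)$. It satisfies $|d\Theta_t|^2\le n\Lambda$ and $|\nabla d\Theta_t|\le C\Lambda\sqrt f$. By (5.1), it is bounded in $W^{2,2}$. Rellich's theorem gives $d\Theta_t\to d\Theta$ in $L^2$, and therefore $\Theta^*\bar g=g$. ∎

*Proof of Corollary 1.5.* The "if" part follows from the Sobolev embedding and the local form of Lemma 2.4.

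For the converse, embed a neighbourhood of $\overline U$ in a closed manifold by doubling. Extend $g$ by $\hat g=\zeta g+(1-\zeta)h$, where $\zeta=1$ near $\overline U$. Diagonalize $g$ relative to $h$, and consider $\zeta\le\frac12$ and $\zeta\ge\frac12$ separately. This gives
$$|\tilde\nabla\hat g^{\pm1}|_h\le C'\big(|\tilde\nabla g|_h+|\tilde\nabla g^{-1}|_h+\Lambda(g)^3\big)$$
on the support of $\zeta$. The right side lies in $L^n$. Apply Theorem 1.1(3) to $\hat g$. ∎

## 6. Sharpness of the exponent

We use long necks at smaller and smaller scales. A related bound on the lifetime of necks, also combined with pseudolocality, is used in [N] to construct complete manifolds with no complete Ricci flow. The variance estimate below is a case of the inequality of Hein and Naber [HN].

Pseudolocality ([Pe, Theorem 10.3], [Lu]) provides $\epsilon_0(n),\delta_0(n)>0$ with the following property. Consider a smooth Ricci flow on a closed manifold, defined on $[0,(\epsilon_0r)^2]$. Suppose that $B_{g(0)}(x,r)$ has $|\mathrm{Rm}|\le r^{-2}$ and volume at least $(1-\delta_0)\omega_nr^n$. Then $|\mathrm{Rm}|\le(\epsilon_0r)^{-2}$ on $B_{g(t)}(x,\epsilon_0r)$ throughout this time interval. We call such an initial ball *almost flat*.

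**Lemma 6.1.** *There are $r_*,\ell_*,T_*$, depending only on $n$, with the following property. Let a smooth closed connected Riemannian manifold have $R\ge-\frac12$. Suppose it carries a smooth function $\phi$ with values in $[-1,1]$ such that*

- *$|\nabla\phi|\le1/\ell_*$;*
- *$R\ge\frac32$ wherever $|\phi|<1$;*
- *each of the sets $\{\phi=\pm1\}$ contains an almost flat ball of radius $r_*$.*

*Then its Ricci flow does not exist on $[0,T_*]$.*

*Proof.* Put $T_*=(\epsilon_0r_*)^2$, with $r_*$ so large that $T_*\ge n$, and suppose the flow exists. Let $x_\pm$ be the centres of the two balls. For large $r_*$, pseudolocality and distance distortion give $|\mathrm{Rm}|\le1$ on $B_\pm\times[0,n]$, where $B_\pm=B_{g(0)}(x_\pm,1)$.

Let $P$ now denote the heat propagator of the Ricci flow, and put $v=P_{0,t}\phi$. Then $|v|\le1$ and $|\nabla v|\le1/\ell_*$. For a standard time-independent cutoff $\chi$ in $B_\pm$,
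$$\frac d{dt}\int(1\mp v)\chi\,d\mu_t\le\frac C{\ell_*}\operatorname{Vol}_{g(0)}B_\pm+C\int(1\mp v)\chi\,d\mu_t .$$
The integral vanishes initially, while $\int\chi\,d\mu_t\ge c\operatorname{Vol}_{g(0)}B_\pm$. So for large $\ell_*$ the function $v(\cdot,n)$ takes both signs. By connectedness, $v(x,n)=0$ for some $x$.

Since $(\partial_t-\Delta)v^2\ge-2\ell_*^{-2}$, we have $P_{0,n}(\phi^2)(x)\le2n\ell_*^{-2}$. Initially $R\ge\frac32-2\phi^2$. Thus $y(t)=(P_{t,n}R_{g(t)})(x)$ satisfies $y(0)\ge1$ when $\ell_*$ is large. But
$$y'=2P_{t,n}|\mathrm{Ric}|^2(x)\ge\tfrac2ny^2 .$$
So $y$ blows up by time $n/2$, a contradiction. ∎

*Proof of Theorem 1.2.* We first build one neck. Choose a smooth, concave, nondecreasing function $H:[0,\infty)\to(0,\infty)$ such that:

- $H(\xi)=\sqrt\xi$ for $|\log\xi|\le4(n-2)\ell_*$;
- $H$ is affine with positive coefficients near $0$, and on a later interval $[\xi_1,\xi_2]$;
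- $H$ is constant for $\xi\ge2\xi_2$.

Put $\gamma=H(|y|^{2-n})^{4/(n-2)}|dy|^2$ on $\mathbb R^n$. On $\{|\log|y||\le4\ell_*\}$ this is a unit cylinder, with $R=(n-1)(n-2)\ge2$. The two affine pieces of $H$ give Schwarzschild regions, one on each side of the cylinder. If $\xi_2$ is large, both contain balls of radius $2r_*$ on which $\gamma$ is as close to Euclidean as we wish. Let $\phi$ be a function of $\log|y|$ that passes from $-1$ to $1$ inside the cylinder, with $|\nabla\phi|_\gamma\le1/(2\ell_*)$.

The function $v_0(y)=H(|y|^{2-n})-H(0)$ is smooth, bounded, nonnegative and superharmonic. It is a multiple of $|y|^{2-n}$ for large $|y|$. Put $x_j=2^{-j}e_1$ and $r_j=\lambda8^{-j}$ for $j\geq1$, with $\lambda>0$ small, and define
$$v(x)=b\,(1+|x|^2)^{-\frac{n-2}2}+\sum_jv_0\Big(\frac{x-x_j}{r_j}\Big),\qquad g=v^{\frac4{n-2}}|dx|^2 .$$
Here $b=H(0)-\sum_jv_0(-x_j/r_j)$, which is positive for small $\lambda$.

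The balls $B_j=B(x_j,2^{-j-2})$ are disjoint. Outside $B_j$, the $j$-th summand is harmonic, and it and its gradient are at most $C'2^{-j}$. By the Kelvin transform, $g$ extends smoothly over infinity. It is therefore a metric on $S^n$, smooth off $o=0$ and uniformly equivalent to the round metric.

Since the sum is superharmonic, $-\Delta v$ is at least the contribution of the first term. This gives $R_g\ge a>0$ off $o$.

On $B_j$ we have $|\partial v|\le C'+C'r_j^{-1}(1+|x-x_j|/r_j)^{1-n}$, and off these balls $|\partial v|\le C'$. For large $\sigma$ it follows that
$$|\{|\partial v|>\sigma\}|\le C'\sigma^{-n}\sum_{r_j\sigma\le C'}(r_j\sigma)^{n-\frac n{n-1}}\le C'\sigma^{-n}.$$
So $\tilde\nabla g\in L^{n,\infty}\subset L^2$. A point has zero $2$-capacity, so cutting off test functions near $o$ and using (2.1) gives $R_g\ge a$ in the distributional sense. This proves (1).

By the choice of $b$, $v(x_j+r_jy)\to H(|y|^{2-n})$ locally smoothly in $y$. So $r_j^{-2}g$ converges to $\gamma$ around $x_j$.

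Suppose a flow as in (2) exists. Choose $j$ large, and then $i$ large. The metric $r_j^{-2}\Psi_i^*\bar g(t_i)$ has $R\ge-\frac12$ everywhere. It is smoothly close to $\gamma$ on a compact region containing the neck and the two balls. With $\phi$ extended by a constant, it satisfies the hypotheses of Lemma 6.1. Yet its Ricci flow exists for time $(T-t_i)/r_j^2>T_*$. This contradiction proves (2). ∎

## 7. Further questions

**Question 7.1.** In Theorem 1.1, does $g(t)$ converge to $g$ in $W^{1,n}$? For bounded metrics this is proved in [CL].

**Question 7.2.** Is there a version of Theorem 1.1 for unbounded metrics in dimension two? Lemma 2.3 and Theorem 3.1 still apply there. However, the bound (2.1) no longer shows that $Y_g$ is integrable.

**Question 7.3.** Does Theorem 1.2 remain true in low dimensions if the flow is only required to attain $g$ in measure? For $n\ge8$, the examples of [CFZ] give failure however the initial metric is attained.
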